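\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bn}{{\bf n}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bu}{{\bf u}}
\newcommand{\by}{{\bf y}}
\newcommand{\bx}{{\bf x}}
\newcommand{\be}{{\bf e}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cR}{{\cal R}}
\newcommand{\eps}{\varepsilon_{\tau\tau'}}
\begin{document}
\title{Relativistic oscillator with arbitrary spin in a generalized Schr\"odinger picture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the relativistic oscillator of the generalized Schr\"odinger picture for a particle of arbitrary spin in $d\geq3$ space dimensions. We give its self-adjoint finite-difference Hamilton operator, all its eigenfunctions, and the associated fields on anti-de Sitter (AdS) space. All oscillators of this type are classified. The frequency is not quantized, but it has a sharp upper bound for higher spins. The derivation rests on an explicit decomposition of the positive energy representations of $so(d,2)$ under the Lorentz group, which includes mixed symmetry and short representations. For symmetric tensors above the unitarity bound it proves a conjecture of Penedones, Salehi Vaziri and Sun.
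\end{abstract}

\section{Introduction}

This paper extends a model of the relativistic harmonic oscillator from spin zero to arbitrary spin and determines all models of the same type. We put $\hbar=c=m=1$, so that $p_0=\sqrt{1+\bp^2}$. For a spinless particle in three dimensions the Shapiro transformation \cite{Shap}
\begin{equation}
\psi(\rho,\bn)=\int(p_0-\bp\cdot\bn)^{-1-i\rho}\,\psi(\bp)\,\frac{d^3p}{p_0},\qquad \rho>0,\quad|\bn|=1,
\end{equation}
turns the free energy $H$ and momentum ${\bf P}$ into difference operators in $\rho$ \cite{Kad}. Oscillators in this $\rho\bn$-representation go back to \cite{Donk,Atak}; a spinless model in any dimension is given in \cite{Nag}.

Frick \cite{Fri} considered $\hat P_0=H+H'$ and $\hat{\bf P}={\bf P}+\bn H'$ with
\begin{equation}\label{frick}
H'=\frac{\omega^2}{2}(\rho-i)^2e^{-i\partial_\rho}.
\end{equation}
Together with the free Lorentz generators these operators span $so(3,2)$. In his generalized Schr\"odinger (GS) picture the generators $Z$ do not depend on $t,\bx$, and the state obeys
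\begin{equation}\label{GS}
K_Z(t,\bx)\,\Psi=Z\,\Psi .
\end{equation}
He found that the $K_Z$ are Killing operators of AdS space, and he obtained a discrete set of frequencies $\omega$. The models in \cite{Fri,Fri2} have spin zero and $d\leq3$.

We keep the assumption of \cite{Fri} that the interaction enters only through $\hat P_0$ and $\hat P_i$. By an \emph{oscillator} we mean an irreducible unitary representation of the simply connected group $\widetilde G$ with Lie algebra $so(d,2)$ on the Hilbert space of a free massive particle, such that the Lorentz subgroup acts as for the free particle and $\hat P_0$ is bounded below. With boosts $N_i$ and rotations $L_{ij}$, the generators are normalized by
\begin{equation}\label{alg}
\begin{aligned}
{}[N_i,\hat P_j]&=i\delta_{ij}\hat P_0, &\qquad [N_i,\hat P_0]&=i\hat P_i,\\
[\hat P_0,\hat P_i]&=i\omega^2N_i, & [\hat P_i,\hat P_j]&=-i\omega^2L_{ij}.
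\end{aligned}
\end{equation}

To find the oscillators one must know how a positive energy representation of $\widetilde G$ decomposes under the Lorentz group. For spin zero this is known \cite{vDH,Sep}. The restriction principle of \'Olafsson and {\O}rsted \cite{OO} is a general method for such problems, and in the scalar case it leads to orthogonal polynomials and difference equations \cite{Zh,DO}. For symmetric tensors and $d\geq4$ the decomposition was conjectured by Penedones, Salehi Vaziri and Sun \cite[Table 1.4]{PSS}, who treated $d=2,3$ by means of characters. Related spectral densities for low spins were computed in \cite{LPSS}. We use the restriction principle, and our main step is to evaluate the spectral weight in closed form for every spin. Its zeros give the decomposition, and its square root gives the oscillator.

Sect.~2 describes the free particle and Sect.~3 the decomposition. In Sect.~4 we classify and construct the oscillators and solve (\ref{GS}). Sect.~5 treats the nonrelativistic limit and Sect.~6 the case $d=3$. Two calculations are placed in the appendices.

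\section{The free particle with spin}

Let $d\geq3$, $r=[d/2]$ and $\gamma=(d-1)/2$. The spin is an irreducible unitary representation $\sigma$ of ${\rm Spin}(d)$ on a space $V$, with highest weight $(s_1,\dots,s_r)$. For even $d$ we take $s_r\geq0$; the other sign follows by a space reflection. Let $S_{ij}$ be the anti-Hermitian matrix which represents $e_ie_j^T-e_je_i^T$. On $\cH_\sigma=L^2(d^dp/p_0;V)$ the Lorentz group ${\rm Spin}(d,1)$ acts by Wigner's representation $U_0$, with
\begin{equation}\label{wig}
N_i=i\Big(p_0\partial_{p_i}-\frac{S_{ij}p_j}{1+p_0}\Big),\qquad
L_{ij}=-i(p_i\partial_{p_j}-p_j\partial_{p_i}+S_{ij}).
\end{equation}
We write $g_p$ for the pure boost from rest to $\bp$, and
\begin{equation}
\bz=\frac{\bp}{1+p_0},\qquad w=1-\bz^2=\frac{2}{1+p_0},\qquad \frac{d^dp}{p_0}=\Big(\frac2w\Big)^dd^dz .
\end{equation}

Indices $a,b$ refer to an orthonormal frame perpendicular to a unit vector $\bn$, and $\Sigma_a=S_{aj}n_j$. Under the rotations which fix $\bn$, the space $V$ contains once each representation $\tau$ of ${\rm Spin}(d-1)$ with $s_1-\tau_j\in{\mathbb Z}$ and
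\begin{equation}\label{branch}
\begin{aligned}
&s_1\geq\tau_1\geq s_2\geq\dots\geq s_r\geq|\tau_r| &&(d\ \text{odd}),\\
&s_1\geq\tau_1\geq s_2\geq\dots\geq\tau_{r-1}\geq s_r &&(d\ \text{even}).
\end{aligned}
\end{equation}
Let $\Pi_\tau(\bn)$ be the projectors. The operator $\Omega=-\frac12S_{ab}S_{ab}$ has the eigenvalues $\Omega_\tau=\sum_j\tau_j(\tau_j+d-1-2j)$, and we put
\begin{equation}
\eps=\tfrac12(\Omega_\tau-\Omega_{\tau'}).
\end{equation}
We call $\tau,\tau'$ neighbours if they differ by one unit in one entry. If that entry is $\tau_j=k+1$, $\tau'_j=k$, then $\eps=k+d/2-j$. By the Gelfand--Tsetlin formulas \cite{GT}, for $\tau\neq\tau'$ the vector operator $\Pi_\tau\Sigma_a\Pi_{\tau'}$ is nonzero exactly for neighbours.

Let $R_\bu$ be the reflection along $\bu$. The Shapiro transformation with spin is ($\lambda=i\rho$, $q=p_0-\bp\cdot\bn=|\bn-\bz|^2/w$)
\begin{equation}\label{shap}
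\psi(\rho,\bn)=\int\xi_\lambda(\bp,\bn)\,\psi(\bp)\frac{d^dp}{p_0},\qquad
\xi_\lambda=q^{-\gamma-\lambda}\,\sigma(R_\bn R_{\bn-\bz}).
\end{equation}
The Wigner rotation $R_\bn R_{\bn-\bz}$ is lifted continuously to ${\rm Spin}(d)$, with the value $1$ at $\bz=0$.

We use the Plancherel theorem \cite{Cam} together with the description of the discrete series in \cite{Thi}. It states that $\cH_\sigma$ is the multiplicity free direct integral of the following irreducible representations $\pi$, each of which contains $\sigma$ once.
\begin{itemize}
\item The principal series $\pi_{\tau,\rho}$, with $\tau$ as in (\ref{branch}), $\rho>0$, and a positive density $m_\tau(\rho)$. It acts on the functions $\Pi_\tau\psi(\rho,\cdot)$.
\item For even $d$ and $s_r\geq1$, the discrete series $\pi^{\rm d}_{\tau,l}$, with $\tau$ as in (\ref{branch}), $1\leq l\leq s_r$ and $s_r-l\in{\mathbb Z}$. This is the subquotient of the principal series continued to $\lambda=l-\frac12$ whose rotation types have last entry $\geq l$.
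\end{itemize}
The component of $\psi$ in $\pi$ is $\int\pi(g_p)\iota_\pi\psi(\bp)\,d^dp/p_0$, where $\iota_\pi$ is a rotation equivariant embedding of $V$. For the principal series $\iota_\pi v=\Pi_\tau v$ and $\pi(g_p)\iota_\pi v=\Pi_\tau\xi_\lambda v$.

The derivative $D_a=\nabla_a-\Sigma_a$ on the unit sphere commutes with the $\Pi_\tau$, since its parallel transport is the rotation which carries $\bn$ along a great circle. Let $G_{ab}(\lambda)$ be the inverse of the matrix $(\lambda+\gamma)\delta_{ab}-S_{ab}$ on ${\mathbb C}^{d-1}\otimes V$. It exists for nonreal $\lambda$, because $(S_{ab})$ is Hermitian. Appendix A shows that $p_0\xi_\lambda=H\xi_\lambda$, where
\begin{equation}\label{H}
H=H_+e^{-i\partial_\rho}+H_-e^{i\partial_\rho}+H_0,
\end{equation}
\begin{equation}\label{Hpm}
\begin{aligned}
2\lambda H_+&=\lambda+\gamma+\Sigma_aG_{ab}(\lambda)\Sigma_b,\\
2\lambda H_-&=\lambda-\gamma+D_aG_{ab}(\lambda-1)D_b,\\
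2\lambda H_0&=D_aG_{ab}(\lambda-1)\Sigma_b+\Sigma_aG_{ab}(\lambda)D_b .
\end{aligned}
\end{equation}
Here $e^{\mp i\partial_\rho}$ replaces $\lambda$ by $\lambda\pm1$. The operators $H_\pm$ commute with the $\Pi_\tau$, and $H_0$ connects only equal or neighbouring $\tau$. For $d=3$, free operators with spin in a Lorentz basis were studied in \cite{CLS,Fri3}.

We need one more identity. In the $\rho\bn$-representation the Casimir operator $C=\frac12L_{ij}L_{ij}-N_iN_i$ equals $\lambda^2-\gamma^2+\Omega$. In the momentum representation (\ref{wig}) gives $\frac12[C,p_0]=\bz\cdot\partial_\bz+\frac d2p_0$, which is a real skew-symmetric operator. We apply it to a test function in (\ref{shap}) and integrate by parts. This yields
\begin{equation}\label{dil}
\Big(\bz\cdot\partial_\bz+\frac d2\,p_0\Big)\xi_\lambda=-\frac12[\lambda^2+\Omega,H]\,\xi_\lambda .
\end{equation}

\section{The Lorentz content of the positive energy representations}

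Put $E=\hat P_0/\omega$ and $A_i^\pm=\hat P_i/\omega\pm iN_i$. The $A_i^+$ commute with each other and raise $E$ by one. A nontrivial irreducible unitary representation $U$ of $\widetilde G$ with $E$ bounded below is fixed by the lowest eigenvalue $\Delta$ of $E$ and by the spin $\sigma$ of the lowest eigenspace, which we identify with $V$. We denote it by ${\cal D}(\Delta,\sigma)$. Let $h$ be the number of entries of $\sigma$ equal to $s_1$, and
\begin{equation}
\Delta_\sigma=\begin{cases}\gamma,&s_1\leq\frac12,\\ s_1+d-h-1,&s_1\geq1.\end{cases}
\end{equation}
By \cite{EHW}, ${\cal D}(\Delta,\sigma)$ exists exactly for $\Delta\geq\Delta_\sigma$ if $\sigma\neq0$, and for $\Delta\geq\gamma-\frac12$ if $\sigma=0$. For $\Delta>\Delta_\sigma$ its states of finite energy form the free module ${\mathbb C}[A^+]\otimes V$. In this section we assume $\Delta>\gamma$, which is automatic for $s_1\geq1$. We write
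\begin{equation}
\nu=\Delta-d/2,\qquad \kappa=\Delta-\gamma=\nu+\tfrac12>0 .
\end{equation}

For a unit vector $\be$ the operators $E$ and $\be\cdot{\bf A}^\pm$ span $sl(2)$, and each $v\in V$ is a lowest weight vector of weight $\Delta$. The coherent state formula of $sl(2)$ gives
\begin{equation}\label{coh}
U(g_p)v=w^\Delta e^{\bz\cdot{\bf A}^+}v .
\end{equation}
The Taylor coefficients at $\bz=0$ span all states of finite energy. Hence $V$ is cyclic for the Lorentz group.

Following \cite{OO}, let $(\cR f)(\bp)$ be the orthogonal projection of $U(g_p)^{-1}f$ on $V$. The map $\cR$ intertwines the Lorentz actions, and it is injective by cyclicity. By (\ref{coh}) it sends $v$ to $\phi_v=w^\Delta v$, which lies in $\cH_\sigma$ because $\Delta>\gamma$. Thus $\cR$ is densely defined on $\{f:\cR f\in\cH_\sigma\}$. It is closed, because convergence of $f$ implies uniform convergence of $\cR f$. In the polar decomposition
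\begin{equation}\label{polar}
\cR=(\cR\cR^*)^{1/2}\,{\cal U}
\end{equation}
the factor ${\cal U}$ is therefore a Lorentz equivariant isometry of ${\cal D}(\Delta,\sigma)$ onto $(\ker\cR\cR^*)^\perp$.

Since $\cH_\sigma$ is multiplicity free, $\cR\cR^*$ is multiplication by a function $\beta(\pi)\geq0$. For a test function $\psi$ we have
\begin{equation}
\cR^*\psi=\int U(g_p)\psi(\bp)\frac{d^dp}{p_0},\qquad
\cR\cR^*\psi=\int U_0(g_p)\phi_{\psi(\bp)}\frac{d^dp}{p_0}.
\end{equation}
By Schur's lemma the component of $\phi_v$ in $\pi$ is a multiple of $\iota_\pi v$. The last formula shows that this multiple is $\beta(\pi)$. It follows that ${\cal D}(\Delta,\sigma)$ is the part of $\cH_\sigma$ on which $\beta>0$, and that
\begin{equation}\label{Uv}
({\cal U}v)(\pi)=\sqrt{\beta(\pi)}\;\iota_\pi v .
\end{equation}

To compute $\beta$ we insert $\phi_v$ in (\ref{shap}). We use the variables $\eta=1/q$ and $\by=\bp_\perp/q$, where $\bp_\perp$ is the part of $\bp$ perpendicular to $\bn$. Then
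\begin{equation}\label{half}
\bu=\frac{2(\bn-\bz)}{|\bn-\bz|^2}=(1+\eta)\bn-\by,\qquad w=\frac{4\eta}{\bu^2},\qquad
\frac{d^dp}{p_0}=\frac{d\eta\,d^{d-1}y}{\eta^d}.
\end{equation}
We have $R_{\bn-\bz}=R_\bu$. After rescaling $\by$ by $1+\eta$, the integral, which converges absolutely for $|{\rm Re}\,\lambda|<\kappa$, factorizes:
\begin{equation}\label{cint}
\phi_v(\rho,\bn)=4^\Delta\int_0^\infty\frac{\eta^{\kappa+\lambda-1}d\eta}{(1+\eta)^{2\kappa}}\;{\sf c}\,v,\qquad
{\sf c}=\int_{\bu\cdot\bn=1}\frac{\sigma(R_\bn R_\bu)}{|\bu|^{2\Delta}}\,d^{d-1}u .
\end{equation}
By Schur's lemma ${\sf c}=\sum_\tau c_\tau\Pi_\tau$. So the spectral weight on the principal series is
\begin{equation}\label{beta}
\beta_\tau(\lambda)=4^\Delta\,\frac{\Gamma(\kappa+\lambda)\Gamma(\kappa-\lambda)}{\Gamma(2\kappa)}\,c_\tau .
\end{equation}
The matrix ${\sf c}$ is Harish-Chandra's $c$-function at the real point $\kappa$, for which closed expressions are known \cite{EKM}. Appendix B derives the form which we need:
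\begin{equation}\label{rec}
(\nu-\eps)\,c_\tau=(\nu+\eps)\,c_{\tau'}\qquad\text{for neighbours},
\end{equation}
\begin{equation}\label{ctau}
c_\tau=c_*\prod_j\ \prod_{k=|\tau_j|}^{s_j-1}\frac{\Delta-d+j-k}{\Delta+k-j},
\end{equation}
\begin{equation}\label{ctop}
c_*=\frac{\pi^r}{\prod_{j=1}^{r-1}(\Delta+s_j-j)}\times
\begin{cases}
\dfrac{1}{\Delta+s_r-r},&d\ \text{odd},\\[3mm]
\dfrac{4^{-\nu}\,\Gamma(2\nu+1)}{\Gamma(\nu+1+s_r)\Gamma(\nu+1-s_r)},&d\ \text{even}.
\end{cases}
\end{equation}

For any $\pi$, the number $\beta(\pi)$ is the integral of $w^\Delta$ times the normalized trace of the $\sigma$-block of $\pi(g_p)$. For $\pi^{\rm d}_{\tau,l}$ this block is that of the principal series at $\lambda=l-\frac12$. Hence, for large $\Delta$,
\begin{equation}\label{betad}
\beta(\pi^{\rm d}_{\tau,l})=4^\Delta\,\frac{\Gamma(\nu+l)\Gamma(\nu+1-l)}{\Gamma(2\nu+1)}\,c_\tau .
\end{equation}
The block is square integrable, so the integral is holomorphic for ${\rm Re}\,\Delta>\gamma$. Thus (\ref{betad}) holds in this whole range, with $\Gamma(\nu+1-l)/\Gamma(\nu+1-s_r)$ read as the polynomial $(\nu+1-s_r)\cdots(\nu-l)$, equal to $1$ for $l=s_r$.

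It remains to locate the zeros. For $s_1\leq\frac12$ the product in (\ref{ctau}) is empty and $c_*>0$. Let $s_1\geq1$. For $j<h$, (\ref{branch}) forces $\tau_j=s_1$, so only $j\geq h$ contributes to (\ref{ctau}). The denominators are positive, and the numerators satisfy
\[
\Delta-d+j-k\geq\Delta-\Delta_\sigma ,
\]
with equality only for $j=h$, $k=s_1-1$. That factor is present exactly when $2h<d$ and $|\tau_h|<s_1$. For even $d$ we also have $\nu+1-s_r\geq\Delta-\Delta_\sigma$, with equality only for $2h=d$. We have proved the following result.

\medskip\noindent
\emph{Let ${\cal D}(\Delta,\sigma)$ be unitary and $\Delta>\gamma$. Its restriction to the Lorentz group is multiplicity free, and the lowest states have the spectral weights (\ref{beta}), (\ref{betad}). The restriction is equivalent to}
\begin{itemize}
\item[(a)] \emph{the whole of $\cH_\sigma$, if $\Delta>\Delta_\sigma$;}
\item[(b)] \emph{the part of $\cH_\sigma$, principal and discrete, with $|\tau_h|=s_1$, if $\Delta=\Delta_\sigma$ and $2h<d$;}
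\item[(c)] \emph{the single representation $\pi^{\rm d}_{\tau,s_1}$ with $\tau=(s_1,\dots,s_1)$, if $\Delta=\Delta_\sigma$ and $2h=d$.}
\end{itemize}

For $\sigma=(s,0,\dots,0)$, $s\geq1$, $d\geq4$ and $\Delta>s+d-2$, case (a) reads
\begin{equation}
{\cal D}(\Delta,s)\big|_{{\rm Spin}(d,1)}\simeq\bigoplus_{k=0}^s\int_0^\infty\pi_{(k,0,\dots,0),\rho}\;d\rho .
\end{equation}
This is the decomposition conjectured in \cite{PSS}. In particular, no complementary or exceptional series occurs. At $\Delta=s+d-2$ only $k=s$ remains. Case (c) recovers the known irreducibility of the massless representations \cite{AL}. The condition $\Delta>\gamma$ leaves out only the scalars with $\Delta\leq\gamma$ and the spinor with $\Delta=\gamma$, which are treated in \cite{Sep,AL}.

\section{The $d$-dimensional relativistic oscillator (arbitrary spin)}

We first ask which ${\cal D}(\Delta,\sigma)$ have the Lorentz content of some free particle. By (a), those with $\Delta>\Delta_\sigma$ do. In case (c) there is no continuous part. In case (b) there are three possibilities.
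\begin{itemize}
\item If the entry $\tau_{h+1}$ exists, then $\min\tau_h=s_1>\max\tau_{h+1}$. For a free particle these two numbers are equal.
\item If $d$ is odd and $h=r$, then $\tau_r$ skips the values between $-s_1$ and $s_1$. This does not happen in (\ref{branch}).
\item If $d$ is even and $h=r-1$, only $\tau=(s_1,\dots,s_1)$ occurs. A free particle with this content has a discrete series with $l=s_1$, whereas here $l\leq s_r<s_1$.
\end{itemize}
So (b) and (c) give no oscillator.

The spinor with $\Delta=\gamma$ contains each rotation type with finite multiplicity \cite{AL}, unlike a free particle. For a scalar with $\Delta<\gamma$ the matrix element $w^\Delta$ violates the bound $O(p_0^{-\gamma}\ln p_0)$, which holds for rotation invariant vectors of a tempered representation \cite{CHH}. For the scalar with $\Delta=\gamma$ we let $\kappa\to0$ in (\ref{beta}), where now $c_\tau=\pi^\gamma\Gamma(\kappa)/\Gamma(\Delta)$. The limit is a positive multiple of $|\Gamma(i\rho)|^2$, and the scalar Plancherel density is $O(\rho^2)$ at $\rho=0$. By dominated convergence the vector (\ref{Uv}) still has the matrix element $w^\Delta$. It is cyclic in $\cH_0$, so ${\cal D}(\gamma,0)$ restricts to $\cH_0$.

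Finally, the set (\ref{branch}) determines $s_1,\dots,s_{r-1},|s_r|$, and the discrete series, when present, determines the sign of $s_r$. A unitary operator which commutes with $U_0$ is multiplication by a phase depending on $\pi$. This gives the classification.

\medskip\noindent
\emph{The oscillators on $\cH_\sigma$ are the representations ${\cal D}(\Delta,\sigma)$ with $\Delta>\Delta_\sigma$, together with ${\cal D}(\gamma,0)$ if $\sigma=0$, and with the mirror images $s_r\to-s_r$ if $d$ is even and $s_r=\frac12$. For given $\omega$ each is realized uniquely, up to conjugation by a phase depending on $\pi$.}
\medskip

We now make the oscillator with $\Delta>\Delta_\sigma$ explicit. We choose the phase by replacing $\sqrt\beta$ in (\ref{Uv}), on the principal series, by
\begin{equation}\label{W}
W(\lambda)=\frac{2^\Delta}{\sqrt{\Gamma(2\kappa)}}\;\omega^{-\lambda}\,\Gamma(\kappa-\lambda)\sum_\tau\sqrt{c_\tau}\;\Pi_\tau .
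\end{equation}
Then (\ref{coh}) and Lorentz equivariance give
\begin{equation}\label{gen}
\big(e^{\bz\cdot{\bf A}^+}v\big)(\rho,\bn)=w^{-\Delta}W\xi_\lambda v
=W(\lambda)\,\frac{(1-\bz^2)^{\lambda-\kappa}}{|\bn-\bz|^{2\gamma+2\lambda}}\;\sigma(R_\bn R_{\bn-\bz})\,v .
\end{equation}
The discrete components, when present, are $w^{-\Delta}\sqrt{\beta(\pi)}\,\pi(g_p)\iota_\pi v$. Formula (\ref{gen}) generates all eigenfunctions: its Taylor coefficients of degree $k$ in $\bz$ span the eigenspace $E=\Delta+k$. They are $\omega^{-\lambda}\Gamma(\kappa-\lambda)$ times polynomials in $\lambda$ and $\bn$, so that the shifts $e^{\mp i\partial_\rho}$ are defined on them. The operator $\hat P_0$ is essentially self-adjoint on the states of finite energy, since these contain a complete system of eigenvectors.

On the left of (\ref{gen}), $E$ acts as $\Delta+\bz\cdot\partial_\bz$. We have
\[
w^\Delta(\Delta+\bz\cdot\partial_\bz)w^{-\Delta}=\nu p_0+\Big(\bz\cdot\partial_\bz+\frac d2\,p_0\Big).
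\]
By (\ref{H}) and (\ref{dil}), on the Shapiro transform of any state of finite energy,
\begin{equation}\label{GM}
\hat P_0=\omega\,W\Big(\nu H-\frac12[\lambda^2+\Omega,H]\Big)W^{-1},\qquad \hat P_i=-i[N_i,\hat P_0].
\end{equation}
The bracket has the form of Gell-Mann's formula \cite{Her}. It is not symmetric, and the factor $W$ is needed for unitarity. The bracket equals
\[
(\nu+\tfrac12+\lambda)H_+e^{-i\partial_\rho}+(\nu+\tfrac12-\lambda)H_-e^{i\partial_\rho}
+\sum_{\tau,\tau'}(\nu-\eps)\Pi_\tau H_0\Pi_{\tau'},
\]
where the sum runs over equal or neighbouring pairs. From (\ref{W}),
\[
We^{-i\partial_\rho}W^{-1}=\omega(\nu-\tfrac12-\lambda)e^{-i\partial_\rho},\qquad
We^{i\partial_\rho}W^{-1}=\frac{1}{\omega(\nu+\frac12-\lambda)}\,e^{i\partial_\rho}.
\]
The terms of the sum acquire the factor $\sqrt{c_\tau/c_{\tau'}}$. For $\nu>0$, (\ref{rec}) turns their coefficients into $(\nu^2-\eps^2)^{1/2}$.

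So far $\Delta$ and $\omega$ are independent. We fix the meaning of the mass by the relation used for spin zero in \cite{Fri},
\begin{equation}\label{mass}
\nu=\sqrt{\tfrac14+\omega^{-2}} .
\end{equation}
Then $\omega^2[\nu^2-(\lambda+\frac12)^2]=1+\omega^2\rho(\rho-i)$, and we obtain the main result.

\medskip\noindent
\emph{The oscillator with spin $\sigma$ has the Hamilton operator $\hat P_0=H+H'$, where}
\begin{equation}\label{main}
H'=\omega^2\rho(\rho-i)H_+e^{-i\partial_\rho}
+\sum_{\tau,\tau'}\Big(\sqrt{1-\omega^2\big(\eps^2-\tfrac14\big)}-1\Big)\Pi_\tau H_0\Pi_{\tau'} .
\end{equation}
\emph{Its eigenfunctions are generated by (\ref{gen}). Its spectrum consists of the levels}
\begin{equation}\label{levels}
E_k=\sqrt{1+\omega^2/4}+\omega\,(k+d/2),\qquad k=0,1,2,\dots,
\end{equation}
\emph{with multiplicities $\binom{k+d-1}{k}\dim V$. For $s_1\leq\frac12$ it exists for all $\omega>0$. For $s_1\geq1$ an oscillator obeying (\ref{mass}) exists if and only if}
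\begin{equation}\label{bound}
\omega^2\Big[\big(s_1+\tfrac d2-h-1\big)^2-\tfrac14\Big]<1 .
\end{equation}

For $\sigma=0$ we have $H_0=0$ and $H'=\frac12\omega^2(\rho-i\gamma)(\rho-i)e^{-i\partial_\rho}$. For $d=3$ this is (\ref{frick}).

We turn to the equations (\ref{GS}). Each element of $\widetilde G$ can be written as
\begin{equation}
g=e^{-it\hat P_0}\,e^{-i\chi\,\be\cdot\hat{\bf P}/\omega}\,\Lambda,\qquad \omega\bx=\be\sinh\chi=\be\tan\theta,
\end{equation}
with $|\be|=1$ and a Lorentz transformation $\Lambda$. Here $t,\bx$ are the static coordinates on the universal cover of AdS space of radius $1/\omega$. A field in a finite-dimensional Lorentz representation $F$ is a smooth function with $f(g\Lambda)=F(\Lambda)^{-1}f(g)$. The Killing operators, including their spin parts, are
\begin{equation}
K_Zf(g)=i\,\partial_\epsilon f(e^{-i\epsilon Z}g)\big|_{\epsilon=0},\qquad K_{\hat P_0}=i\partial_t,\qquad [K_Z,K_{Z'}]=-K_{[Z,Z']},
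\end{equation}
extended linearly to complex $Z$. As in \cite{Fri}, $\Psi$ is a formal sum of eigenfunctions of $\hat P_0$ multiplied by fields. Thus (\ref{GS}) means that the fields $f_\psi=\langle\psi,\Psi\rangle$, for $\psi$ of finite energy, obey $K_Zf_\psi=f_{Z^\dagger\psi}$.

The states of finite energy are freely generated from $V$ by the $A_i^+$. A solution is therefore the same as a family $f_v$, antilinear in $v\in V$, with
\begin{equation}\label{low}
K_Ef_v=\Delta f_v,\qquad K_{A_i^+}f_v=0,\qquad K_{L_{ij}}f_v=f_{L_{ij}v}.
\end{equation}
The other fields follow from $f_{A_i^+\psi}=K_{A_i^-}f_\psi$. In the complexified group we have
\begin{equation}
e^{-i\chi\,\be\cdot\hat{\bf P}/\omega}=e^{-i\sin\theta\;\be\cdot{\bf A}^+}(\cos\theta)^E\,e^{-\theta\,\be\cdot{\bf N}},
\end{equation}
as one checks with the matrices $E={\rm diag}(\frac12,-\frac12)$, $\be\cdot{\bf A}^+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $\be\cdot{\bf A}^-=\left(\begin{smallmatrix}0&0\\-1&0\end{smallmatrix}\right)$. Hence $g=e^{\alpha_iA_i^+}e^{\zeta E}\Lambda'$, with $\zeta=-i\omega t+\ln\cos\theta$ and $\Lambda'=e^{-\theta\,\be\cdot{\bf N}}\Lambda$.

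The $A_i^+$ and $E$ span a subalgebra complementary to the complex Lorentz algebra. So $(\alpha,\zeta,\Lambda')$ are local holomorphic coordinates near every $g$. The first two equations (\ref{low}) and Lorentz covariance then prescribe all first derivatives of $f_v$. Their unique solution with $f_v(1)=u(v)$ is $e^{\Delta\zeta}F(\Lambda')^{-1}u(v)$, that is,
\begin{equation}\label{field}
f_v(t,\bx)=e^{-i\Delta\omega t}(\cos\theta)^\Delta\,\exp\big(\theta\,\be\cdot F({\bf N})\big)\,u(v).
\end{equation}
This is the usual form of a lowest energy AdS mode. The third equation (\ref{low}) says that $u$ commutes with rotations. Consequently, \emph{the solutions of (\ref{GS}) with values in $F$ correspond one-to-one to the antilinear rotation equivariant maps $u:V\to F$.}

No condition on $\omega$ other than (\ref{bound}) has appeared. The discrete frequencies of the three-dimensional model in \cite{Fri} are those with integer $\Delta$, for which (\ref{field}) has the period $2\pi/\omega$ in $t$. This periodicity is needed on the AdS hyperboloid but not on its cover \cite{Avis}. Neither self-adjointness nor (\ref{GS}) imposes it.

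\section{The nonrelativistic limit}

We put $\rho=\tilde\rho/\sqrt\omega$ and let $\omega\to0$, which means $\hbar\omega\ll mc^2$. The operators act on functions which are smooth in $\bn$ and holomorphic near a given $\tilde\rho>0$, and the limit is pointwise.

We have $e^{\mp i\partial_\rho}=1\mp i\sqrt\omega\,\partial_{\tilde\rho}-\frac\omega2\partial_{\tilde\rho}^2+O(\omega^{3/2})$ and $G_{ab}=\delta_{ab}/\lambda+O(\omega)$. To order $\omega$, the four terms of $H$ which contain $G$ add up to
\[
\frac{(D_a+\Sigma_a)(D_a+\Sigma_a)}{2\lambda^2}=-\frac{\nabla_a\nabla_a}{2\rho^2}.
\]
The first term of (\ref{main}) is $\frac12\omega\tilde\rho^2+O(\omega^{3/2})$, and the second is $O(\omega^3)$. Therefore
\begin{equation}
\frac{\hat P_0-1}{\omega}\longrightarrow-\frac12\Big(\partial_{\tilde\rho}^2+\frac{d-1}{\tilde\rho}\,\partial_{\tilde\rho}+\frac{\nabla_a\nabla_a}{\tilde\rho^2}\Big)+\frac{\tilde\rho^2}{2}.
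\end{equation}
This is the isotropic oscillator, and the spin decouples. Its level spacing and multiplicities are exactly those of (\ref{levels}). At every admissible frequency $E_0-1>d\omega/2$, so the zero-point energy is present and vanishes only together with $\omega$.

\section{The three-dimensional relativistic oscillator (spin $=s$)}

For $d=3$ we have $S_{ij}=i\epsilon_{ijk}S_k$ with Hermitian spin matrices $S_k$. The label $\tau$ is the eigenvalue $\mu=-s,\dots,s$ of ${\bf S}\cdot\bn$, and there is no discrete series. Let ${\bf J}$ be the total angular momentum. By Appendix A, (\ref{Hpm}) becomes
\begin{equation}\label{H3}
H_+=\frac{\rho(\rho-i)+s(s+1)}{2(\rho^2+\mu^2)},\quad
H_-=\frac{\rho(\rho+i)+{\bf J}^2}{2(\rho^2+\mu^2)},\quad
H_0=\frac{1}{\rho^2+\mu^2}\,(\mu^2-{\bf S}\cdot{\bf J}).
\end{equation}
We expand in the partial waves $\sum_\mu\psi_\mu(\rho)\,\overline{D^j_{m\mu}(O)}\,\sigma(O)|\mu\rangle$, where the rotation $O$ takes $e_3$ to $\bn$ and $|\mu|\leq\min(s,j)$. Then (\ref{main}) gives
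\begin{equation}\label{osc3}
\begin{aligned}
2(\rho^2+\mu^2)(\hat P_0\psi)_\mu(\rho)={}&[1+\omega^2\rho(\rho-i)]\,[\rho(\rho-i)+s(s+1)]\,\psi_\mu(\rho-i)\\
&+[\rho(\rho+i)+j(j+1)]\,\psi_\mu(\rho+i)\\
&-b_\mu\psi_{\mu+1}(\rho)-b_{\mu-1}\psi_{\mu-1}(\rho),
\end{aligned}
\end{equation}
where $b_\mu\geq0$ and
\begin{equation}
b_\mu^2=[s(s+1)-\mu(\mu+1)]\,[j(j+1)-\mu(\mu+1)]\,[1-\omega^2\mu(\mu+1)].
\end{equation}

Here $\kappa=\Delta-1$ and $\omega^2\kappa(\kappa-1)=1$. By (\ref{rec}) and (\ref{W}), the ground state has $j=s$ and, up to normalization,
\begin{equation}\label{gs3}
\psi_\mu(\rho)=\omega^{-i\rho}\,\Gamma(\kappa-i\rho)\sqrt{\Gamma(\kappa+\mu)\Gamma(\kappa-\mu)} .
\end{equation}
This can be verified directly. Put $B(x)=(\kappa+x)[s(s+1)-x(x+1)]$. For (\ref{gs3}) the right-hand side of (\ref{osc3}) is
\[
\omega\,[B(\lambda)+B(-\lambda)-B(\mu)-B(-\mu)]\,\psi_\mu=2\omega(\kappa+1)(\rho^2+\mu^2)\,\psi_\mu ,
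\]
so that the energy is $\omega\Delta$.

For $s\leq1$ every frequency is allowed. For $s\geq\frac32$ the condition (\ref{bound}) reads, in ordinary units,
\begin{equation}
\hbar\omega<\frac{mc^2}{\sqrt{s(s-1)}} .
\end{equation}
At the limiting frequency $b_{s-1}=b_{-s}=0$, and the components $\mu=\pm s$ decouple from the others. By case (b) of Sect.~3 they form the Lorentz content of the massless representation ${\cal D}(s+1,s)$.

\section{Conclusion}

The oscillator of the GS picture exists for every spin and every $d\geq3$, and we have listed all its realizations. Its interaction (\ref{main}) consists of a shift term like that of the spinless model and of a term which couples the spin components. The eigenfunctions are Taylor coefficients of the weighted plane wave (\ref{gen}), and the associated AdS fields are generated from (\ref{field}). The frequency varies continuously, subject only to (\ref{bound}). These results follow from the spectral weight (\ref{beta}). Together with the known scalar and massless spinor cases, this weight also gives the Lorentz content of every unitary irreducible positive energy representation of $so(d,2)$.

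\section{Appendix A}

We derive (\ref{H}) and (\ref{Hpm}). Differentiation of $R_\bu=1-2\bu\bu^T/\bu^2$ gives
\begin{equation}\label{dR}
(\partial_iR_\bu)R_\bu=-R_\bu\,\partial_iR_\bu=\frac{2}{\bu^2}\,(e_i\bu^T-\bu e_i^T).
\end{equation}
We apply this to both reflections in $\xi_\lambda$ and use (\ref{half}). For $\sigma=\sigma(R_\bn R_{\bn-\bz})$ we find
\[
(\nabla_a\sigma)\sigma^{-1}=2\Sigma_a-S_{ab}y_b-(1+\eta)\Sigma_a .
\]
Since $\nabla_aq=-qy_a$ and $\eta\,\xi_\lambda=\xi_{\lambda+1}$, it follows that
\begin{equation}\label{A1}
D_a\xi_\lambda=[(\lambda+\gamma)y_a-S_{ab}y_b]\,\xi_\lambda-\Sigma_a\xi_{\lambda+1},
\end{equation}
or
\begin{equation}\label{A2}
y_a\xi_\lambda=G_{ab}(\lambda)\,(D_b\xi_\lambda+\Sigma_b\xi_{\lambda+1}).
\end{equation}
The mass shell condition gives
\begin{equation}\label{A3}
2p_0=q(\eta^2+\by^2+1),\qquad 2\,\bp\cdot\bn=q(\eta^2+\by^2-1).
\end{equation}
The divergence of $\by$ on the sphere is therefore
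\[
\nabla_ay_a=\by^2-2\gamma\,\bp\cdot\bn/q=\by^2-\gamma(\eta^2+\by^2-1).
\]
We combine this with (\ref{A1}) at $\lambda-1$ and use $y_aS_{ab}y_b=0$. The result is
\begin{equation}
\lambda\,\by^2\xi_{\lambda-1}=D_a(y_a\xi_{\lambda-1})+\Sigma_ay_a\xi_\lambda+\gamma(\xi_{\lambda+1}-\xi_{\lambda-1}).
\end{equation}
By (\ref{A3}), $2p_0\xi_\lambda=\xi_{\lambda+1}+\xi_{\lambda-1}+\by^2\xi_{\lambda-1}$. Elimination of $y_a$ by means of (\ref{A2}) gives (\ref{H}) and (\ref{Hpm}).

For (\ref{H3}) we use that any vector operator $M_a$ of ${\rm Spin}(d-1)$ obeys
\begin{equation}\label{vec}
\{S_{ab},M_b\}=[\Omega,M_a],\qquad [S_{ab},M_b]=(d-2)M_a .
\end{equation}
Both relations follow from $[S_{ab},M_c]=\delta_{bc}M_a-\delta_{ac}M_b$. With $M_a=\Sigma_a$ they give
\begin{equation}\label{GSig}
\Pi_\tau G_{ab}(\lambda)\Sigma_b\Pi_{\tau'}=\frac{\Pi_\tau\Sigma_a\Pi_{\tau'}}{\lambda+\frac12-\eps},\qquad
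\Pi_\tau\Sigma_aG_{ab}(\lambda)\Pi_{\tau'}=\frac{\Pi_\tau\Sigma_b\Pi_{\tau'}}{\lambda+\frac12+\eps}.
\end{equation}
The form $\Sigma_a$ is parallel for $D$, and hence
\begin{equation}
\Pi_\tau H_0\Pi_{\tau'}=\frac{\Pi_\tau\Sigma_aD_a\Pi_{\tau'}}{\lambda^2-(\eps+\frac12)^2}.
\end{equation}

Now let $d=3$. For $\tau=\mu$, $\tau'=\mu\pm1$ we have $(\eps+\frac12)^2=\mu^2$. Moreover $\Sigma_aD_a={\bf S}\cdot{\bf J}-\mu^2$, which gives $H_0$. On the range of $\Pi_\mu$ we have $\Sigma_a\Pi_{\mu\pm1}\Sigma_a=-\frac12[s(s+1)-\mu(\mu\pm1)]$, and (\ref{GSig}) gives $H_+$. Finally $H_-$ follows from
\[
G_{ab}(\lambda-1)=\frac{\lambda\delta_{ab}+i\mu\epsilon_{ab}}{\lambda^2-\mu^2},\qquad
D_aD_a=\mu^2-{\bf J}^2,\qquad \epsilon_{ab}D_aD_b=i\mu .
\]

\section{Appendix B}

We derive (\ref{rec})--(\ref{ctop}). By analyticity it suffices to take $\Delta$ large. Let $\bn=e_d$ and $I(\bu)=|\bu|^{-2\Delta}\sigma(R_\bn R_\bu)$ for $u_d>0$. Let $M_a$ be the integral of $u_aI$ over the plane $u_d=1$. The two forms of (\ref{dR}) give
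\[
-\tfrac12\bu^2\partial_aI=I\,(\Delta u_a+S_{ab}u_b+\Sigma_au_d)=(\Delta u_a-S_{ab}u_b+\Sigma_au_d)\,I .
\]
We integrate the second equality over the plane and use (\ref{vec}). This gives
\begin{equation}\label{B1}
[\Omega,M_a]=[\Sigma_a,{\sf c}].
\end{equation}
A rotation $O$ in the plane of $e_a,e_d$ satisfies $R_\bn R_{O\bu}=O^{-1}R_\bn R_\bu O^{-1}$. Hence $(u_a\partial_d-u_d\partial_a)I=\{\Sigma_a,I\}$. By homogeneity the integral of $u_aI$ at height $u_d$ is $u_d^{-2\nu}M_a$. Integration over $u_d=1$ therefore gives
\begin{equation}\label{B2}
-2\nu M_a=\{\Sigma_a,{\sf c}\}.
\end{equation}
We place (\ref{B1}) and (\ref{B2}) between neighbouring projectors and obtain $\eps(c_\tau+c_{\tau'})=\nu(c_\tau-c_{\tau'})$, which is (\ref{rec}). Iteration gives (\ref{ctau}), where $c_*$ belongs to $\tau_j=s_j$. For odd $d$ the steps between $\tau_r$ and $-\tau_r$ cancel, so that only $|\tau_r|$ enters.

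A unit highest weight vector $v$ of $\sigma$ lies in the component $\tau_j=s_j$, so $c_*=\langle v,{\sf c}\,v\rangle$. The matrix element $\langle v,\sigma(\cdot)v\rangle$ is multiplicative under addition of highest weights. For the weight with $k$ entries $1$ and the others $0$, it is the principal minor on the vectors $(e_{2j-1}+ie_{2j})/\sqrt2$, $j\leq k$. Put $Q_k=1+\sum_{2k<a<d}u_a^2$. Since $R_\bu-1$ has rank one, this minor of $R_\bn R_\bu$ at $u_d=1$ equals $Q_k/Q_0$ for $2k<d$, and $(1-iu_{d-1})^2/Q_0$ for $2k=d$. For half-integer weights one takes the continuous square root. Thus
\begin{equation}
\langle v,Iv\rangle=Q_0^{-\Delta-s_1}\prod_{k=1}^{r-1}Q_k^{s_k-s_{k+1}}\times
\begin{cases}1,&d\ \text{odd},\\ (1-iu_{d-1})^{2s_r},&d\ \text{even}.\end{cases}
\end{equation}
We integrate successively over the pairs $(u_{2j-1},u_{2j})$. The $j$-th step gives the factor $\pi/(\Delta+s_j-j)$. For odd $d$ this proves (\ref{ctop}). For even $d$ there remains, after $r-1$ steps, Cauchy's beta integral
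\begin{equation}
\int_{-\infty}^\infty\frac{du}{(1+iu)^{\nu+1+s_r}(1-iu)^{\nu+1-s_r}}
=\frac{\pi\,4^{-\nu}\,\Gamma(2\nu+1)}{\Gamma(\nu+1+s_r)\Gamma(\nu+1-s_r)},
\end{equation}
which gives the second line of (\ref{ctop}).

\end{document}
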